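\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgtermes}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mO}{\mathcal O}
\newcommand{\mC}{\mathcal C}
\newcommand{\mP}{\mathcal P}
\newcommand{\ud}{\underline d}
\newcommand{\hi}{\overline x}
\newcommand{\lo}{\underline x}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\FFLV}{FFLV}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
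\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\title{Restricted Chain-Order Polytopes of Marked Heaps\\ via Combinatorial Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A restricted order polytope is a slice of a dilated order polytope on which the sums along the diagonals of the poset are fixed. Clarke, Higashitani and Zaffalon proved that, for a Young diagram, this slice is mutation equivalent to a slice of the chain-order polytope of any up-set. We extend their theorem from Young diagrams to all $d$-complete posets, from up-sets to arbitrary subsets, and to posets with marked diagonals. The slices are defined for every heap, and we determine exactly which elements of a heap can be moved into the chain part. As an application, for every dominant weight in types A and C, each weight slice of the Gelfand--Tsetlin polytope is mutation equivalent to the slice of the Feigin--Fourier--Littelmann--Vinberg polytope of the same weight.
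\end{abstract}

\section{Introduction}

For a rational polytope $P\subset\RR^N$, Ehrhart's theorem says that $L_P(n)=|nP\cap\ZZ^N|$ is a quasi-polynomial whose period divides the least common denominator of the vertices of $P$. When the period is strictly smaller, one speaks of \emph{period collapse}. The weight slices of Gelfand--Tsetlin polytopes are the classical examples. Their vertices have unbounded denominators \cite{DM}, yet their counting functions are polynomials \cite{Kir}.

\emph{Combinatorial mutations} \cite{ACGK,Hig} give a geometric reason for two polytopes to have the same counting function. A mutation is a piecewise linear shear under which the polytope stays convex. It preserves $L_P$, although it may change both the face lattice and the denominator. We are interested in mutations that also respect a family of parallel slices.

\begin{example}\label{ex:intro}
Consider the Gelfand--Tsetlin patterns with fixed top row $(\Lambda_1,\Lambda_2,\Lambda_3)$, middle row $(a,b)$ and bottom entry $c$. They satisfy $\Lambda_1\ge a\ge\Lambda_2\ge b\ge\Lambda_3$ and $a\ge c\ge b$. Put
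\[
y_{12}=a-\max\{\Lambda_2,c\},\qquad
y_{13}=\Lambda_1-a-c+\max\{\Lambda_2,c\},\qquad
y_{23}=\min\{\Lambda_2,c\}-b.
\]
Up to an affine change of coordinates, this is a single mutation. Its image is the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope
\[
y\ge0,\qquad y_{12}\le\Lambda_1-\Lambda_2,\qquad y_{23}\le\Lambda_2-\Lambda_3,\qquad y_{12}+y_{13}+y_{23}\le\Lambda_1-\Lambda_3 .
\]
Since $y_{12}+y_{13}=\Lambda_1-c$ and $y_{13}+y_{23}=\Lambda_1+\Lambda_2-(a+b)$, the patterns with given row sums are sent to a weight slice of the FFLV polytope. The usual transfer map $(a,b,c)\mapsto(\Lambda_1-a,\ a-c,\ \min\{\Lambda_2,c\}-b)$ has the same image, but does not have this property.
\end{example}

The polytopes in this paper descend from Stanley's order and chain polytopes \cite{Sta}. Ardila, Bliem and Salazar \cite{ABS} introduced marked versions, which include the Gelfand--Tsetlin polytopes and the FFLV polytopes of \cite{FFLA,FFLC}. Between the two extremes lie the chain-order polytopes \cite{FF,FFLP}, one for each subset $C$ of the unmarked elements. Transfer maps factor into mutations. This was shown by Higashitani \cite{Hig} for unmarked posets, and by Fujita and Higashitani \cite{FH} for the Gelfand--Tsetlin and FFLV polytopes of types A and C; see also \cite{FH2}. As Example~\ref{ex:intro} shows, these mutations do not pass to weight slices.

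For slices one needs the piecewise linear RSK map of Pak \cite{Pak}. Alexandersson, Hopkins and Zaimi \cite{AHZ} used it to prove period collapse for restricted Birkhoff polytopes. Clarke, Higashitani and Zaffalon \cite[Theorem~3.1]{CHZ} then factored it into mutations. They proved that the restricted order and chain polytopes of an unmarked Young diagram are mutation equivalent, through restricted chain-order polytopes indexed by up-sets. Pak's map has also been extended to minuscule posets by Garver, Patrias and Thomas \cite{GPT}, and to $d$-complete posets by Nguyen, Vulakh and Woodruff \cite{NVW}, who use it to prove the hook length formula. In another direction, Johnson and Liu \cite{JL} obtained Ehrhart equivalences for moon polyominoes.

We strengthen the theorem of \cite{CHZ} in four ways.
\begin{itemize}
\item It holds for every $d$-complete poset (Corollary~\ref{cor:dcomplete}).
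\item It holds for every subset $C$, and not only for up-sets. This is new already for Young diagrams, and requires new equations for the slices (Definition~\ref{def:restricted}).
\item It holds when diagonals outside $C$ are marked (Theorem~\ref{thm:marked}).
\item It has a converse. For an arbitrary heap, a counting condition along each diagonal decides which elements may be put into $C$ (Theorem~\ref{thm:main}).
\end{itemize}
The marked case gives a weight-preserving sequence of mutations from the Gelfand--Tsetlin polytope to the FFLV polytope for every dominant weight in types A and C (Theorem~\ref{thm:GT}). That corresponding weight slices have equally many lattice points is known from representation theory \cite{FFLA,FFLC}. The geometric comparisons respecting weights that we know of concern multiples of a fundamental weight in type A \cite{FK,CHM,CHZ}.

The elementary map that we iterate is the one of \cite{Pak,NVW}, and we factor it as in \cite{CHZ}. The equations of our slices come from the root function of a subword \cite{CLS}. In type A this is a pipe dream, and Makhlin \cite{Mak} has used pipe dreams to obtain toric degenerations and monomial bases from chain-order polytopes. What we add is a description of a chain-order polytope as a family of boxes, with one side for each element of a diagonal. It takes the place of the analysis of vertices in \cite{CHZ}, and needs no assumption on the rest of the poset.

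\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} recalls mutations and poset polytopes, and defines the restricted chain-order polytopes of a heap. Section~\ref{sec:main} states the results and constructs the maps. The proofs are in Section~\ref{sec:proofs}, and rest on Lemmas~\ref{lem:boxes}, \ref{lem:weights} and \ref{lem:convex}. Section~\ref{sec:period} returns to period collapse and to two of the questions in \cite{CHZ}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation. Our standing assumptions are collected in Setup~\ref{setup}.

\subsection{Combinatorial mutations}

Let $w\in\ZZ^N$ be primitive and let $F\subset w^\perp$ be a lattice polytope. The associated \emph{tropical map} is
\[
\varphi_{w,F}:\RR^N\to\RR^N,\qquad x\mapsto x-\min\{x\cdot f\mid f\in F\}\,w .
\]
If $P$ is a polytope and $\varphi_{w,F}(P)$ is convex, then $\varphi_{w,F}(P)$ is a \emph{combinatorial mutation} of $P$. Two polytopes are \emph{mutation equivalent} if they are joined by a sequence of combinatorial mutations and unimodular maps. In Theorem~\ref{thm:GT} and Proposition~\ref{prop:simplex} we also translate by lattice vectors and drop coordinates that have a constant integer value.

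The map $\varphi_{w,F}$ commutes with positive dilations and preserves $\ZZ^N$, as does its inverse $\varphi_{-w,F}$. This gives the following.

\begin{prop}[{\cite[Proposition~4]{ACGK}}]\label{prop:ehrhart}
If $P$ and $Q$ are mutation equivalent, then $L_P=L_Q$.
\end{prop}

\subsection{Posets and polytopes}\label{sec:posets}

Let $\mP$ be a finite poset, and let $\{e_p\mid p\in\mP\}$ be the standard basis of $\RR^\mP$. We form $\widehat\mP$ by adjoining a least element $\hat0$ and a greatest element $\hat1$.

\begin{definition}[\cite{FF,FFLP}]\label{def:CO}
Let $C\subseteq\mP$ be any subset and let $k\in\NN=\{1,2,\dots\}$. Put $x_{\hat0}=0$ and $x_{\hat1}=k$. The $k$th dilate $k\mO_C(\mP)\subset\RR^\mP$ of the \emph{chain-order polytope} is defined by $x_q\ge0$ for $q\in C$, together with
\[
x_a+x_{q_1}+\dots+x_{q_s}\le x_b
\]
for every chain $a<q_1<\dots<q_s<b$ with $s\ge0$, $q_1,\dots,q_s\in C$ and $a,b\in\widehat\mP\setminus C$.
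\end{definition}

The cases $C=\emptyset$ and $C=\mP$ give the \emph{order polytope} $\mO(\mP)$ and the \emph{chain polytope} $\mC(\mP)$. Their lattice points are the indicator vectors of the up-sets and of the antichains, respectively. \emph{Marked} chain-order polytopes are obtained by prescribing some of the coordinates outside $C$.

Subsets of $\NN^2$ always carry the componentwise order. A \emph{Young diagram} $\lambda$ is a finite down-set of $\NN^2$, and we write $\lambda_a$ and $\lambda'_b$ for the lengths of its row $a$ and its column $b$. A \emph{shifted diagram} is a finite down-set of $\{(i,j)\in\NN^2\mid i\le j\}$.

We recall the two main marked examples; see \cite{ABS,FFLA,FFLC}. Fix integers $\Lambda_1\ge\dots\ge\Lambda_n\ge0$, and define a shifted diagram $\Delta$ with $N$ columns by
\begin{align*}
\text{type A:}&\quad N=n, & \Delta&=\{(i,j)\mid 1\le i\le j\le n\},\\
\text{type C:}&\quad N=2n, & \Delta&=\{(i,j)\mid 1\le i\le j\le 2n+1-i\}.
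\end{align*}
The \emph{Gelfand--Tsetlin polytope} $\GT(\Lambda)$ consists of the order-reversing $g\in\RR_{\ge0}^\Delta$ with $g_{(i,i)}=\Lambda_i$. Let $d_t$ be the sum of the $g_{(i,j)}$ with $N-j+i=t$, so that $d_0=0$. The \emph{weight} $\mu\in\RR^n$ of $g$ is given by
\[
\mu_t=d_t-d_{t-1}\quad\text{in type A},\qquad \mu_t=2d_{2t-1}-d_{2t-2}-d_{2t}\quad\text{in type C}.
\]
Let $\Delta^\circ=\{(i,j)\in\Delta\mid i<j\}$. The \emph{FFLV polytope} $\FFLV(\Lambda)$ consists of the $y\in\RR_{\ge0}^{\Delta^\circ}$ whose sum is at most $\Lambda_a-\Lambda_b$ on each chain between $(a,a)$ and $(b,b)$ with $a<b$, and at most $\Lambda_a$ on each chain above $(a,a)$. The second condition is redundant in type A. The \emph{weight} of $y$ is $\Lambda-\sum_p y_p\gamma_p$, where the positive roots are written in the standard basis of $\RR^n$ as
\[
\gamma_{(i,j)}=\varepsilon_i-\varepsilon_j\quad (j\le n),\qquad \gamma_{(i,j)}=\varepsilon_i+\varepsilon_{2n+1-j}\quad(j>n).
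\]
We write $\GT(\Lambda)_\mu$ and $\FFLV(\Lambda)_\mu$ for the slices of weight $\mu$.

\subsection{Restricted chain-order polytopes}

\begin{setup}\label{setup}
Let $\Gamma$ be a simple graph on a finite set $I$ of colours. Fix a \emph{heap} over $\Gamma$, that is, a finite poset $\mP$ with a map $c:\mP\to I$ such that:
\begin{itemize}
\item[(H1)] if $c(p)$ and $c(q)$ are equal or adjacent, then $p$ and $q$ are comparable;
\item[(H2)] if $q$ covers $p$, then $c(p)$ and $c(q)$ are adjacent.
\end{itemize}
The fibres of $c$ are chains, which we call \emph{diagonals}. Let $\{\alpha_i\mid i\in I\}$ be the standard basis of $\ZZ^I$. The \emph{simple reflection} $s_i$ is the linear map with $s_i(\alpha_i)=-\alpha_i$, with $s_i(\alpha_j)=\alpha_j+\alpha_i$ for $j$ adjacent to $i$, and with $s_i(\alpha_j)=\alpha_j$ otherwise.
\end{setup}

Every finite poset is a heap in at least one way, namely over its own Hasse diagram.

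\begin{definition}\label{def:balanced}
For $r\in\mP$, let $r=r_0>r_1>\dots>r_m$ be the elements of its diagonal that are at most $r$. By (H1), the elements $p<r$ whose colour is adjacent to $c(r)$ split into sets $N_0,\dots,N_m$ as follows. For $j<m$, the set $N_j$ contains those with $r_{j+1}<p<r_j$, and $N_m$ contains those with $p<r_m$. We call $r$ \emph{balanced} if
\[
|N_0|=\dots=|N_{m-1}|=2\qquad\text{and}\qquad |N_m|\le1 .
\]
\end{definition}

When imposed on all elements, these are Stembridge's conditions for a simply laced dominant minuscule heap. We orient Proctor's $d$-complete posets so that Young diagrams are $d$-complete, which is dual to his convention. The next result is used only to identify the class of posets in Corollary~\ref{cor:dcomplete}.

\begin{prop}[\cite{Pro,Ste}]\label{prop:dcomplete}
A $d$-complete poset, with Proctor's colouring, is a heap in which every element is balanced. Conversely, the poset underlying such a heap is $d$-complete.
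\end{prop}

\begin{example}\label{ex:balanced}
Colour the box $(a,b)$ of a Young diagram by $b-a$, with consecutive integers adjacent. For $r=(a,b)$ we have $r_j=(a-j,b-j)$, and $N_j$ consists of those of $(a-j-1,b-j)$ and $(a-j,b-j-1)$ that lie in the diagram. So every box is balanced. The same description shows that every box $(a,b)$ of a shifted diagram with $a<b$ is balanced. The boxes $(a,a)$ become balanced too if they alternate between two colours, each adjacent only to $1$. Further $d$-complete posets include rooted trees and the minuscule posets of types $E_6$ and $E_7$.
\end{example}

\begin{definition}\label{def:restricted}
Fix Setup~\ref{setup} and any subset $C\subseteq\mP$. Put $\sigma_q=s_{c(q)}$ for $q\in C$, and let $\sigma_q$ be the identity for $q\notin C$. Choose a linear extension $p_1,\dots,p_n$ of $\mP$, listing smaller elements first, and define
\[
h^C_{p_a}=\sigma_{p_n}\sigma_{p_{n-1}}\cdots\sigma_{p_{a+1}}(\alpha_{c(p_a)}),\qquad
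\wt_C(x)=\sum_{p\in\mP}x_p\,h^C_p .
\]
For $k\in\NN$ and $\ud\in\ZZ^I$, the \emph{restricted chain-order polytope} is
\[
\mO_C(\mP)^k_{\ud}=\{x\in k\mO_C(\mP)\mid \wt_C(x)=\ud\}.
\]
The cases $C=\emptyset$ and $C=\mP$ are the \emph{restricted order polytope} $\mO(\mP)^k_{\ud}$ and the \emph{restricted chain polytope} $\mC(\mP)^k_{\ud}$.
\end{definition}

The vectors $h_p^C$ do not depend on the linear extension. Indeed, any two extensions are joined by swaps of consecutive incomparable elements $p,q$. By (H1), the maps $\sigma_p$ and $\sigma_q$ commute, $\sigma_p$ fixes $\alpha_{c(q)}$, and $\sigma_q$ fixes $\alpha_{c(p)}$. Note that $\wt_\emptyset(x)$ is the vector of diagonal sums of $x$.

\begin{example}\label{ex:young}
Let $\lambda$ be a Young diagram. Write $\alpha_\ell=v_\ell-v_{\ell+1}$ for independent vectors $v_\ell$, so that $s_\ell$ exchanges $v_\ell$ and $v_{\ell+1}$. Take $C=\lambda$ and list the boxes row by row. The boxes to the right of $(a,b)$ send $\alpha_{b-a}$ to $v_{b-a}-v_{\lambda_a-a+1}$. Each later row that meets column $b$ lowers the first index by one and fixes the second, and the remaining rows fix both. Hence
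\[
h^\lambda_{(a,b)}=v_{b-\lambda'_b}-v_{\lambda_a-a+1}=\alpha_{b-\lambda'_b}+\dots+\alpha_{\lambda_a-a}.
\]
So $\alpha_\ell$ occurs in $h^\lambda_p$ exactly when $p$ is at most the last box of diagonal $\ell$, and we recover the restricted chain polytope of \cite{CHZ}.

For a subset that is not an up-set, take the $3\times3$ square and $C=\{(2,2)\}$. The equation of the main diagonal becomes
\[
-x_{(1,1)}+x_{(1,2)}+x_{(2,1)}+x_{(2,2)}+x_{(3,3)}=d_0,
\]
and the other four equations remain diagonal sums.
\end{example}

\section{Main results}\label{sec:main}

Our main theorem says exactly when the restricted chain-order polytopes of a heap lie in a single mutation class.

\begin{theorem}\label{thm:main}
Fix Setup~\ref{setup} and let $A\subseteq\mP$. The following are equivalent.
\begin{itemize}
\item[(a)] Every element of $A$ is balanced.
\item[(b)] For all $k\in\NN$ and $\ud\in\ZZ^I$, the polytopes $\mO_C(\mP)^k_{\ud}$ with $C\subseteq A$ are pairwise mutation equivalent.
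\item[(c)] For all $r\in A$ and $\ud\in\ZZ^I$, the polytopes $\mO_{\{r\}}(\mP)^1_{\ud}$ and $\mO(\mP)^1_{\ud}$ have the same number of lattice points.
\end{itemize}
\end{theorem}

Taking $A=\mP$ and applying Proposition~\ref{prop:dcomplete}, we obtain the following. By Example~\ref{ex:young}, it contains \cite[Theorem~3.1]{CHZ}.

\begin{corollary}\label{cor:dcomplete}
Let $\mP$ be a $d$-complete poset with Proctor's colouring. For all $k$ and $\ud$, the polytopes $\mO_C(\mP)^k_{\ud}$, where $C$ runs over all subsets of $\mP$, are mutation equivalent. In particular, $\mO(\mP)^k_{\ud}$ and $\mC(\mP)^k_{\ud}$ are mutation equivalent. Conversely, if the first assertion holds for a heap, then its underlying poset is $d$-complete.
\end{corollary}

The implication from (a) to (b) is a special case of a statement that allows markings and fewer equations. Let $M\subseteq\mP$ be a union of diagonals, and let $Z\subseteq\RR^I\times\RR^M$ be a rational polyhedron. For $C\subseteq\mP\setminus M$, put
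\[
\mO_C(\mP)^k_Z=\{x\in k\mO_C(\mP)\mid(\wt_C(x),\,x|_M)\in Z\}.
\]
When $Z$ is a lattice point, this is a restricted marked chain-order polytope.

\begin{theorem}\label{thm:marked}
Fix Setup~\ref{setup}, and suppose that every element of $C$ is balanced. There is a sequence of tropical and unimodular maps, depending only on the heap and on $C$, that is a mutation equivalence from $\mO_\emptyset(\mP)^k_Z$ to $\mO_C(\mP)^k_Z$ for every $k$, every union of diagonals $M$ disjoint from $C$, and every $Z$.
\end{theorem}

No condition is placed on the elements outside $C$. In particular, marked elements need not be balanced.

\begin{theorem}\label{thm:GT}
In types A and C, the polytopes $\GT(\Lambda)_\mu$ and $\FFLV(\Lambda)_\mu$ are mutation equivalent for all $\Lambda$ and all $\mu\in\ZZ^n$. These equivalences are the restrictions of one weight-preserving piecewise linear bijection $\GT(\Lambda)\to\FFLV(\Lambda)$, which is also a bijection on lattice points.
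\end{theorem}

\noindent\textbf{Pak's map on a heap.}
Let $r$ be balanced, with $r_j$ and $N_j$ as in Definition~\ref{def:balanced}. For $x\in\RR^\mP$, define
\[
\hi_j=\max_{p\in N_j}x_p,\quad S_j=\sum_{p\in N_j}x_p\quad(0\le j\le m),\qquad\quad \lo_j=\min_{p\in N_j}x_p\quad(0\le j<m),
\]
where $\hi_m=0$ if $N_m$ is empty. Since $r$ is balanced,
\begin{equation}\label{eq:balance}
\hi_j+\lo_j=S_j\quad(0\le j<m)\qquad\text{and}\qquad \hi_m=S_m .
\end{equation}
Let $\chi_r:\RR^\mP\to\RR^\mP$ be the bijection given by
\[
\chi_r(x)_{r_0}=x_{r_0}-\hi_0,\qquad \chi_r(x)_{r_j}=\hi_j+\lo_{j-1}-x_{r_j}\quad(1\le j\le m),
\]
with all other coordinates unchanged. Given a set $C$ of balanced elements, list it as $q_1,\dots,q_s$ along the reverse of a linear extension, and put
\begin{equation}\label{eq:xi}
\xi_C=\chi_{q_s}\circ\dots\circ\chi_{q_1}.
\end{equation}
For $C=\mP$ this is, up to direction, the RSK map of \cite{Pak,NVW}. For general $C$, the steps at elements outside $C$ are skipped.

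\medskip
\noindent\textbf{A decomposition into tropical maps.}
For $0\le j<m$, let $\varphi_j=\varphi_{w_j,F_j}$, where
\[
w_j=e_{r_{j+1}}-e_{r_j},\qquad F_j=\conv\{e_p\mid p\in N_j\}.
\]
Let $\psi$ be the unimodular map with $\psi(x)_{r_0}=x_{r_0}-S_0$ and $\psi(x)_{r_j}=S_j-x_{r_j}$ for $1\le j\le m$, which fixes the other coordinates. The Young diagram case of the next statement is \cite[Proposition~3.2]{CHZ}.

\begin{prop}\label{prop:decomp}
If $r$ is balanced, then $\chi_r=\psi\circ\varphi_{m-1}\circ\dots\circ\varphi_0$.
\end{prop}

\begin{proof}
The map $\varphi_j$ adds $\lo_j$ to $x_{r_j}$ and subtracts it from $x_{r_{j+1}}$. It changes no coordinate in any $N_l$. By \eqref{eq:balance}, the composite of the tropical maps therefore adds $S_0-\hi_0$ to $x_{r_0}$, and adds $S_j-\hi_j-\lo_{j-1}$ to $x_{r_j}$ for $1\le j\le m$. Applying $\psi$ gives $\chi_r$.
\end{proof}

\section{Proofs}\label{sec:proofs}

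We study one factor of \eqref{eq:xi} at a time. The first lemma treats the inequalities, the second the equations, and the third the convexity of the intermediate sets.

We use two facts about an arbitrary element $r$, balanced or not:
\begin{itemize}
\item[(F1)] if $p\in\mP$ and $p<r_j$, then $p\le z$ for some $z\in N_j$;
\item[(F2)] if $j<m$ and $p\in\mP$ satisfies $p>r_{j+1}$, then $p\ge z$ for some $z\in N_j$.
\end{itemize}
For (F1), choose $z\ge p$ covered by $r_j$. Its colour is adjacent to $c(r)$ by (H2). If $j<m$, then $z$ is comparable with $r_{j+1}$ by (H1), and $z<r_{j+1}$ would contradict the covering relation. So $z\in N_j$. The proof of (F2) is dual. In particular, $N_j\neq\emptyset$ for $j<m$.

\begin{notation}
In the next three lemmas, $r$ is a balanced element of colour $i$, the set $C\subseteq\mP$ contains no element $p\le r$, and $C'=C\cup\{r\}$. Put $D=\{r_0,\dots,r_m\}$. We write a point of $\RR^\mP$ as $x=(u,t)$, where $u=x|_{\mP\setminus D}$ and $t_j=x_{r_j}$. The functions $\hi_j$, $\lo_j$ and $S_j$ depend only on $u$, and they are convex, concave and linear, respectively.

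Let $Q\subseteq\RR^{\mP\setminus D}$ be defined by those inequalities for $k\mO_C(\mP)$ in Definition~\ref{def:CO} that do not involve $t$. Finally, define the concave function
\[
R(u)=\min\{x_b-x_{q_1}-\dots-x_{q_s}\},
\]
where the minimum is over all chains $r<q_1<\dots<q_s<b$ with $s\ge0$, $q_1,\dots,q_s\in C$ and $b\in\widehat\mP\setminus C$.
\end{notation}

\begin{lemma}\label{lem:boxes}
Let $B=\{(u,t)\mid u\in Q \text{ and } \hi_j\le t_j\le\lo_{j-1}\text{ for }1\le j\le m\}$. Then
\[
k\mO_C(\mP)=\{x\in B\mid\hi_0\le t_0\le R\},\qquad
k\mO_{C'}(\mP)=\{x\in B\mid 0\le t_0\le R-\hi_0\}.
\]
Consequently, $\chi_r(k\mO_C(\mP))=k\mO_{C'}(\mP)$.
\end{lemma}

\begin{proof}
We first show that every $x\in B$ satisfies
\begin{equation}\label{eq:max}
\max\{x_a\mid a\in\widehat\mP,\ a<r_j\}=\hi_j\qquad(0\le j\le m).
\end{equation}
The value $\hi_j$ is attained on $N_j\cup\{\hat0\}$, so we need only the upper bound. No element below $r$ lies in $C$. Hence $u\in Q$ is non-negative and order-preserving on the elements of $\mP\setminus D$ below $r$. Together with (F1), this gives $x_a\le\hi_j$ for $a\notin D$. If $a=r_l$ with $l>j$, choose $z\in N_{l-1}$. Then $z<r_j$ and $z\notin D$, so $t_l\le x_z\le\hi_j$. This proves \eqref{eq:max}.

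The inequalities that do not involve $t_0$ are the same for $k\mO_C(\mP)$ and for $k\mO_{C'}(\mP)$. We claim that they define $B$. They include the inequalities defining $B$, because $D$ and the sets $N_j$ avoid $C$. Conversely, let $x\in B$, and consider the inequality of a chain that avoids $r_0$ but meets $D$.
\begin{itemize}
\item Suppose that the top of the chain is $r_j$ with $j\ge1$. Then the chain contains no element of $C$, and its inequality follows from \eqref{eq:max} and $\hi_j\le t_j$.
\item Otherwise the chain meets $D$ only in its bottom element $r_j$, with $j\ge1$. Let $p$ be its next element, possibly $\hat1$. By (F2), there is $z\in N_{j-1}$ with $z\le p$, and we have $t_j\le x_z$. If $z=p$, then $p\notin C$ is the top of the chain, and we are done. If $z<p$, then replacing $r_j$ by $z$ gives an inequality of $Q$, which implies the required one.
\end{itemize}
This proves the claim.

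For $k\mO_C(\mP)$, the inequalities involving $t_0$ say that $t_0\le R$, and that $x_a\le t_0$ for all $a<r$. For $k\mO_{C'}(\mP)$, any chain through $r$ has $r$ as its least element in $C'$. So the inequalities involving $t_0$ say that $t_0\ge0$, and that $x_a+t_0\le R$ for all $a<r$. Both descriptions now follow from \eqref{eq:max}.

Finally, $\chi_r$ fixes $u$, reflects each interval $[\hi_j,\lo_{j-1}]$ onto itself, and translates $[\hi_0,R]$ onto $[0,R-\hi_0]$.
\end{proof}

\begin{lemma}\label{lem:weights}
We have $\wt_C\circ\,\varphi_j=\wt_C$ for $0\le j<m$, and $\wt_{C'}\circ\,\chi_r=\wt_C$.
\end{lemma}

\begin{proof}
Choose a linear extension that begins with the elements below $r$, followed by $r$. Let $\tau$ be the product of the maps $\sigma_q$ over the elements after $r$, ordered as in Definition~\ref{def:restricted}. It is the same for $C$ and for $C'$. Then
\[
h_p^C=\tau(\alpha_{c(p)})\ \text{ for }p\le r,\qquad
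h_p^{C'}=\tau s_i(\alpha_{c(p)})\ \text{ for }p<r,\qquad
h_p^{C'}=h_p^C\ \text{ for }p\not<r .
\]
In particular, $h^C_{r_j}=\tau(\alpha_i)$ for all $j$. Hence $\wt_C(w_j)=0$, which proves the first assertion.

Let $y=\chi_r(x)$. Since $y$ and $x$ agree outside $D$, the second assertion reduces to
\[
\sum_{p\le r}x_p\,\alpha_{c(p)}=y_r\,\alpha_i+\sum_{p<r}y_p\,s_i(\alpha_{c(p)}).
\]
The coefficients of the basis vectors other than $\alpha_i$ agree. On the right, the coefficient of $\alpha_i$ is
\[
y_{r_0}-\sum_{j=1}^m y_{r_j}+\sum_{j=0}^mS_j
=\sum_{j=0}^m t_j+\sum_{j=0}^m(S_j-\hi_j)-\sum_{j=0}^{m-1}\lo_j .
\]
By \eqref{eq:balance} this equals $\sum_j t_j$, which is the coefficient on the left.
\end{proof}

\begin{lemma}\label{lem:convex}
For $0\le l\le m$, the set $P_l=(\varphi_{l-1}\circ\dots\circ\varphi_0)(k\mO_C(\mP))$ is convex.
\end{lemma}

\begin{proof}
Put $\eta_j=1$ for $0\le j<l$ and $\eta_j=0$ otherwise, and read terms with a zero coefficient as absent. The composite fixes $u$ and adds $\eta_j\lo_j-\eta_{j-1}\lo_{j-1}$ to $t_j$. By Lemma~\ref{lem:boxes},
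\[
P_l=\{(u,t)\mid u\in Q\text{ and }f_j(u)\le t_j\le g_j(u)\text{ for }0\le j\le m\},
\]
where
\[
f_j=(\hi_j+\eta_j\lo_j)-\eta_{j-1}\lo_{j-1},\qquad
g_j=\begin{cases}R+\eta_0\lo_0&\text{if }j=0,\\ (1-\eta_{j-1})\lo_{j-1}+\eta_j\lo_j&\text{if }j\ge1.\end{cases}
\]
By \eqref{eq:balance}, the bracket in $f_j$ is either the convex function $\hi_j$ or the linear function $S_j$. So $f_j$ is convex. Each $g_j$ is a non-negative combination of concave functions, and is therefore concave. Since $Q$ is convex, so is $P_l$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:marked}]
In \eqref{eq:xi}, none of $q_1,\dots,q_{a-1}$ is at most $q_a$. So it suffices to treat one step from $C$ to $C'=C\cup\{r\}$ as in the notation above, with $r\notin M$. Since $M$ is a union of diagonals, it is disjoint from $D$. Hence the maps $\varphi_j$ and $\psi$ preserve $x|_M$.

By Lemma~\ref{lem:weights}, each $\varphi_j$ is a bijection of $\RR^\mP$ that also preserves $\wt_C$. For $0\le l\le m$ it follows that
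\[
(\varphi_{l-1}\circ\dots\circ\varphi_0)\big(\mO_C(\mP)^k_Z\big)=P_l\cap\{x\mid(\wt_C(x),x|_M)\in Z\}.
\]
This set is convex by Lemma~\ref{lem:convex}, so each $\varphi_j$ acts as a combinatorial mutation. By Proposition~\ref{prop:decomp}, the unimodular map $\psi$ sends the last of these sets to $\chi_r(\mO_C(\mP)^k_Z)$. By Lemmas~\ref{lem:boxes} and \ref{lem:weights}, this is $\mO_{C'}(\mP)^k_Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:marked}, with $M=\emptyset$ and $Z=\{\ud\}$, shows that (a) implies (b). Proposition~\ref{prop:ehrhart} shows that (b) implies (c).

Assume (c), and let $r\in A$ have colour $i$. Let $U$ be an up-set containing an element below $r$, and let $\mathbf 1_U$ be its indicator vector. Then $\mathbf 1_U-e_r$ is a lattice point of $\mO_{\{r\}}(\mP)$. We have $h^{\{r\}}_p=s_i(\alpha_{c(p)})$ for $p<r$, and $h_p^{\{r\}}=\alpha_{c(p)}$ otherwise. Hence $\wt_{\{r\}}(\mathbf 1_U-e_r)=\wt_\emptyset(\mathbf 1_U)+\delta(U)\,\alpha_i$, where
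\[
\delta(U)=|U\cap(N_0\cup\dots\cup N_m)|-2\,|U\cap\{r_1,\dots,r_m\}|-1 .
\]
By (c), there is an up-set $U'$ with these diagonal sums. An up-set meets each diagonal in a final segment. So $U'$ agrees with $U$ off the diagonal of $r$, and has $\delta(U)$ more elements on that diagonal.

We prove the conditions on $|N_j|$ by induction on $j$. Suppose that $|N_l|=2$ for all $l<j$. If $N_j=\emptyset$, then $j=m$ and there is nothing to prove. Otherwise, let $U$ be the up-set generated by $N_j$. It contains $r_l$ and $N_l$ for $l\le j$, and avoids them for $l>j$. Thus $\delta(U)=|N_j|-1$.
\begin{itemize}
\item If $j=m$, then $U$ contains the whole diagonal of $r$. So $\delta(U)\le0$, that is, $|N_m|\le1$.
\item Suppose that $j<m$ and $|N_j|\ge3$. Then $r_{j+2}$ exists and lies in $U'$. So $U'$ contains the non-empty set $N_{j+1}$, which $U$ avoids. This is a contradiction.
\item Suppose that $j<m$ and $|N_j|=1$. Let $V$ be the up-set generated by $r_{j+1}$. Then $\delta(V)=(2j+1)-2(j+1)-1=-2$. So the corresponding up-set $V'$ contains $N_j$ but not $r_j$, again a contradiction.
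\end{itemize}
Hence $r$ is balanced.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:GT}]
Colour $(i,j)\in\Delta$ by $N-j+i\in\{1,\dots,N\}$, with consecutive integers adjacent. Let $M=\{(i,i)\mid 1\le i\le n\}$ and $C=\Delta^\circ$. Then $M$ is a diagonal, and the elements of $C$ are balanced by Example~\ref{ex:balanced}.

Choose $k\in\NN$ with $k\ge\Lambda_1$, and impose the marking $x_{(i,i)}=k-\Lambda_i$. The substitution $x_p=k-g_p$ identifies $\GT(\Lambda)$ with the marked slice of $k\mO(\Delta)$. Deleting the marked coordinates identifies the marked slice of $k\mO_C(\Delta)$ with $\FFLV(\Lambda)$. Here the chains starting at $\hat0$ are redundant, because $(1,1)$ is the least element of $\Delta$.

It remains to compare weights. Take the basis $v_1,\dots,v_N$ of $\ZZ^I$ with $\alpha_t=v_t-v_{t+1}$ for $t<N$ and $\alpha_N=v_N$. For $t<N$, the reflection $s_t$ exchanges $v_t$ and $v_{t+1}$. Define $\pi:\RR^I\to\RR^n$ by $\pi(v_i)=\varepsilon_i$ in type A, and by $\pi(v_{2i-1})=\varepsilon_i$ and $\pi(v_{2i})=-\varepsilon_i$ in type C. Then $\pi(\wt_\emptyset(g))$ is the weight $\mu$ of $g$, and the constant filling $1$ is sent to $\mathbf 1=(1,\dots,1)$. Hence
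\begin{equation}\label{eq:GTweight}
\pi(\wt_\emptyset(x))=k\mathbf 1-\mu .
\end{equation}

To compute $h^C_p$, list $\Delta$ column by column. The product of the reflections of column $j$ is
\[
\tau_j=\begin{cases}s_{N-1}\cdots s_{N-j+1}&\text{if }j\le n,\\ s_{2\bar\jmath-1}\cdots s_{\bar\jmath}&\text{if }j>n,\text{ where }\bar\jmath=2n+1-j.\end{cases}
\]
In both cases, $\tau_j(v_{N-j+1+i})=v_{N-j+i}$ whenever $(i,j)\in\Delta^\circ$. For $j>n$, the map $\tau_j$ also fixes $v_t$ for all $t>2\bar\jmath$. Following row $i$ to its end, we see that for each $(i,j)\in\Delta$ the product $\tau_N\cdots\tau_{j+1}$ sends $v_{N-j+i}$ to $v_i$ in type A, and to $v_{2i-1}$ in type C. For $j>n$, this product fixes $v_{2\bar\jmath}$.

Now let $(i,j)\in\Delta^\circ$. The later boxes of column $j$ send $\alpha_{N-j+i}$ to $v_{N-j+i}-v_N$ if $j\le n$, and to $v_{N-j+i}-v_{2\bar\jmath}$ if $j>n$. The previous paragraph applies to $v_N$ by using the box $(j,j)$. We obtain
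\[
\pi(h^C_{(i,j)})=\gamma_{(i,j)}\quad\text{for }(i,j)\in\Delta^\circ,\qquad \pi(h^C_{(j,j)})=\varepsilon_j .
\]
So every point $y$ of the marked slice of $k\mO_C(\Delta)$ satisfies
\begin{equation}\label{eq:FFLVweight}
\pi(\wt_C(y))=k\mathbf 1-\Big(\Lambda-\sum_{p\in\Delta^\circ}y_p\gamma_p\Big).
\end{equation}
Apply Theorem~\ref{thm:marked} with $Z=\pi^{-1}(k\mathbf 1-\mu)\times\{k\mathbf 1-\Lambda\}$. By \eqref{eq:GTweight} and \eqref{eq:FFLVweight}, the two polytopes there are $\GT(\Lambda)_\mu$ and $\FFLV(\Lambda)_\mu$. The map $\xi_C$ does not depend on $\mu$, preserves the lattice, and satisfies $\wt_C\circ\,\xi_C=\wt_\emptyset$. This gives the last assertion.
\end{proof}

\begin{remark}
Let $\lambda$ be a Young diagram and $C$ an up-set. Then $\mO_C(\lambda)^k_{\ud}$ is the image of $\mO(\lambda)^k_{\ud}$ under $\xi_C$. By \cite[Lemma~4.1]{CHZ}, it is therefore the polytope of \cite[Definition~3.3]{CHZ}, up to the sign convention for diagonals.
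\end{remark}

The converse in Theorem~\ref{thm:main} concerns the equations of Definition~\ref{def:restricted}. For skew diagrams we can rule out every other choice of linear equations as well.

\begin{prop}\label{prop:skew}
Let $\nu\subset\lambda$ be Young diagrams, and colour $\mP=\lambda\setminus\nu$ as in Example~\ref{ex:balanced}. Suppose that $\nu$ has a maximal box $(a,b)$ with $(a+1,b+1)\in\lambda$. Then there is no linear map $h:\ZZ^\mP\to\ZZ^I$ such that, for every $\ud$, the number of lattice points $y\in\mC(\mP)$ with $h(y)=\ud$ equals the number of lattice points of $\mO(\mP)^1_{\ud}$.
\end{prop}

\begin{proof}
The up-sets of $\mP$ are the sets $\lambda\setminus\kappa$ for Young diagrams $\nu\subseteq\kappa\subseteq\lambda$. In the notation of Example~\ref{ex:young},
\begin{equation}\label{eq:upset}
\wt_\emptyset(\mathbf 1_{\lambda\setminus\kappa})=\sum_{i=1}^{\lambda'_1}\big(v_{\kappa_i-i+1}-v_{\lambda_i-i+1}\big).
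\end{equation}
Let $\theta$ be the linear form with value $-1$ on the vectors $v_{\lambda_i-i+1}$ in this sum, and value $0$ on the other $v_\ell$. Its value on \eqref{eq:upset} is a positive integer unless $\kappa=\lambda$. The value is $1$ when $\lambda\setminus\kappa$ is the rim hook of a box $p$, since \eqref{eq:upset} is then $h^\lambda_p$. The rim hook of each box of $\mP\cup\{(a,b)\}$ lies in $\mP$, because $(a,b)$ is not on the rim. So at least $|\mP|+1$ up-sets have value $1$.

If $h$ exists, then $\theta\circ h$ is a positive integer on each non-zero lattice point of $\mC(\mP)$, and in particular on each $e_p$. So it takes the value $1$ on at most $|\mP|$ lattice points, a contradiction.
\end{proof}

\section{Observations about period collapse}\label{sec:period}

By Proposition~\ref{prop:ehrhart}, our results carry polynomiality from one polytope to its whole family. For instance, $\GT(\Lambda)_\mu$ has a polynomial counting function in type A \cite{Kir}. By Theorem~\ref{thm:marked}, so does the corresponding slice of the marked chain-order polytope of each of the $2^{\binom n2}$ subsets of $\Delta^\circ$.

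Question~5.9 of \cite{CHZ} asks whether polynomiality holds for all Young diagrams and up-sets. The answer is yes, and for all subsets. The case $C=\emptyset$ is a translation of the following theorem of Alexandersson and Kantarc{\i} O\u{g}uz.

\begin{prop}[{\cite{AO}; see \cite[Corollary~3.4]{Ale}}]\label{prop:flagged}
Fix a partition $\rho$ with $m$ rows, integers $1\le b_1\le\dots\le b_m$ and a vector $\beta\in\ZZ^{b_m}$. The number of semistandard tableaux of shape $n\rho$ and content $n\beta$, whose entries in row $i$ are at most $b_i$, agrees with a polynomial for all large $n$.
\end{prop}

\begin{corollary}
For every Young diagram $\lambda$, every subset $C\subseteq\lambda$, and all $k$ and $\ud$, the Ehrhart quasi-polynomial of $\mO_C(\lambda)^k_{\ud}$ is a polynomial.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may take $C=\emptyset$. Let $m$ be the number of rows of $\lambda$. A lattice point $x\in k\mO(\lambda)$ corresponds to the chain of Young diagrams $\kappa^1\subseteq\dots\subseteq\kappa^k\subseteq\lambda$ with $\kappa^t=\{p\mid x_p<t\}$. Setting $T_{i,t}=\kappa^t_{m+1-i}+i$ gives a bijection with the semistandard tableaux of shape $(k^m)$ whose entries in row $i$ are at most $b_i=\lambda_{m+1-i}+i$. Since $x=\sum_t\mathbf 1_{\lambda\setminus\kappa^t}$, equation \eqref{eq:upset} gives
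\[
\wt_\emptyset(x)=\sum_{i,t}v_{T_{i,t}-m}-k\sum_i v_{b_i-m}.
\]
So fixing $\ud$ amounts to fixing the content of $T$, and this content is linear in $(k,\ud)$. By Proposition~\ref{prop:flagged}, the Ehrhart quasi-polynomial agrees with a polynomial for large $n$. It is therefore that polynomial.
\end{proof}

Question~5.11 of \cite{CHZ} asks which non-lattice restricted order polytopes are mutation equivalent to lattice polytopes. The test case discussed there is the $3\times3$ square with $k=2$ and $\ud=(1,2,3,2,1)$, for which the mutations of \cite{CHZ} produce no lattice polytope. Other mutations do.

\begin{prop}\label{prop:simplex}
For these $\lambda$, $k$ and $\ud$, every $\mO_C(\lambda)^k_{\ud}$ is mutation equivalent to a lattice simplex.
\end{prop}

\begin{proof}
Again we may take $C=\emptyset$. On the affine subspace $\wt_\emptyset(x)=\ud$, the functions
\[
a=1-x_{(1,2)},\qquad b=1-x_{(2,1)},\qquad q=1-x_{(1,1)},\qquad z=1-x_{(2,2)}
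\]
are lattice coordinates. In them, the restricted order polytope is
\[
|z|\le a,b\le q+\min\{z,0\},\qquad q+\max\{z,0\}\le1 .
\]
We apply three tropical maps. The first adds $\max\{z,0\}$ to $q$. With $f=\min\{a,b,q-a,q-b\}$, its image is the convex set
\[
-f\le z\le f,\qquad q\le1 .
\]
The second adds $f$ to $z$, and gives the convex set $0\le z\le2f$, $q\le1$. The third adds $|a-b|$ to $z$. Since $2f=\min\{a+b,\,2q-a-b\}-|a-b|$, its image is
\[
|a-b|\le z\le\min\{a+b,\,2q-a-b\},\qquad q\le1 .
\]
In the coordinates $(a,b,z,q)$, this is the simplex with vertices $(0,0,0,0)$, $(0,0,0,1)$, $(1,1,0,1)$, $(1,0,1,1)$ and $(0,1,1,1)$.
\end{proof}

This settles only the test case, and we leave the general problem open.

\begin{question}
Is every restricted order polytope of a Young diagram mutation equivalent to a lattice polytope? Is the same true of $\GT(\Lambda)_\mu$ in type A?
\end{question}

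Proposition~\ref{prop:skew} also suggests a classification that does not fix the equations in advance.

\begin{question}
For which heaps is there a linear map $h$ such that $\mO(\mP)^k_{\ud}$ and $\{y\in k\mC(\mP)\mid h(y)=\ud\}$ are mutation equivalent for all $k$ and $\ud$?
\end{question}

\end{document}
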